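\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}

\begin{document}
\title{Additivity of algebraic fiberings for pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $1\to K\to G\to\Gamma\to 1$ be an extension of pro-$p$ groups with $K$ and $G$ of type $FP_{n+m-1}$. Suppose that $K$ maps onto $\Zp^r$ with a kernel of type $FP_{n-1}$ containing $G'\cap K$, and that $\Gamma$ maps onto $\Zp^r$ with a kernel of type $FP_{m-1}$. We prove that $G$ maps onto $\Zp^r$ with a kernel of type $FP_{n+m-1}$. The bound is sharp, and the case $m=r=1$ is a theorem of Kochloukova. We deduce this from a theorem about arbitrary $p$-adic analytic quotients of $G$, which also applies when the condition on $G'\cap K$ fails. We then give new criteria for incoherence. For example, $G$ is incoherent if $\Gamma$ contains a non-abelian free pro-$p$ group and $K$ is finitely generated and has a linear representation over $\Zp$ whose kernel is not finitely generated.
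\end{abstract}

\section{Introduction}

A pro-$p$ group $G$ has type $FP_m$ when $\Zp$ admits a projective resolution over the completed group algebra $\Zp[[G]]$ whose terms of degree at most $m$ are finitely generated. Type $FP_0$ is no condition, while $FP_1$ and $FP_2$ mean finite generation and finite presentability as a pro-$p$ group. Throughout, subgroups are closed, maps are continuous and generation is topological. We write $G'$ for the commutator subgroup, $G^{ab}=G/G'$, and $d(G)$ for the minimal number of generators.

Kropholler and Walsh \cite{KW} and Friedl and Vidussi \cite{FV} gave conditions under which an extension of abstract groups maps onto $\mathbb Z$ with finitely generated kernel. Kochloukova and Vidussi \cite{KV} extended these to higher finiteness properties, and Kochloukova \cite[Thm.~1.1]{Ko} proved the following pro-$p$ version; see also the survey \cite{KV2}. Let $1\to K\to G\to\Gamma\to1$ be exact, with $K$ and $G$ of type $FP_n$ and $\Gamma^{ab}$ infinite. If $K/N\simeq\Zp$, $G'\cap K\subseteq N$ and $N$ is of type $FP_{n-1}$, then $G$ has a normal subgroup $M$ of type $FP_n$ with $G/M\simeq\Zp$ and $M\cap K=N$.

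That theorem gains one degree of finiteness, whatever $\Gamma$ is. Our main result shows that the contributions of $K$ and of $\Gamma$ add up, and that they do so in every corank.

\begin{theorem}\label{main}
Let $n,m,r\geq1$ and let $1\to K\to G\xrightarrow{\pi}\Gamma\to1$ be a short exact sequence of pro-$p$ groups with $K$ and $G$ of type $FP_{n+m-1}$. Let $N$ be a normal subgroup of $K$ of type $FP_{n-1}$ and $L$ a normal subgroup of $\Gamma$ of type $FP_{m-1}$, such that $K/N\simeq\Gamma/L\simeq\Zp^r$ and $G'\cap K\subseteq N$.

a) There is a normal subgroup $M$ of $G$ of type $FP_{n+m-1}$ with $G/M\simeq\Zp^r$ and $M\cap K=N$.

b) Let $r=1$ and let $\phi:G\to\Zp$ and $\psi:\Gamma\to\Zp$ be homomorphisms with $\Ker(\phi)\cap K=N$ and $\Ker(\psi)=L$. Then one can take $M=\Ker(\phi+\lambda\psi\pi)$ for all but finitely many $\lambda\in\Zp$.

c) If $r=1$, the groups $K$ and $G$ are of type $FP_\infty$, and at least one of $N$ and $L$ is of type $FP_\infty$, then $M$ can be chosen of type $FP_\infty$.
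\end{theorem}

Kochloukova's theorem is the case $m=r=1$, where the hypothesis on $L$ just says that $\Gamma^{ab}$ is infinite. To see the difference, let $K$ be free pro-$p$ with $2\leq d(K)<\infty$ and let $r=1$. Then $N$ is not finitely generated, so her theorem provides a finitely generated $M$, whereas Theorem \ref{main} provides one of type $FP_m$.

For direct products of abstract groups, additivity of this kind is Meinert's inequality \cite[Lemma 9.1]{Ge}. Kuckuck \cite{Ku} recently proved a version for fibre products of abstract groups by covering a range of a spectral sequence with two strips, and we use such a covering too. The additional difficulty here is that $\Gamma$ may act on $K$ in an arbitrary way. We handle this by a perturbation argument that needs neither commutativity nor normality. It gives the following result, from which Theorem \ref{main} will be deduced.

\begin{theorem}\label{analytic}
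Let $n,m\geq1$ and let $1\to K\to G\xrightarrow{\pi}\Gamma\to1$ be a short exact sequence of pro-$p$ groups with $K$ and $G$ of type $FP_{n+m-1}$. Let $G_0$ be a normal subgroup of $G$ such that $G/G_0$ is $p$-adic analytic, $G_0\cap K$ is of type $FP_{n-1}$ and $\pi(G_0)$ is of type $FP_{m-1}$. Then $G$ has an open normal subgroup $U$ such that every subgroup $M$ of $G$ satisfying
$$G_0\subseteq M,\qquad MK\hbox{ is open in }G,\qquad K\subseteq MU$$
is of type $FP_{n+m-1}$.
\end{theorem}

The condition $G'\cap K\subseteq N$ in Theorem \ref{main} is forced if $M$ is to be normal with abelian quotient. Theorem \ref{analytic} lets us go beyond it by replacing characters with derivations, i.e.\ maps $\delta$ to a module with $\delta(gh)=\delta(g)+g\delta(h)$. The set $\Ker(\delta)=\delta^{-1}(0)$ is a subgroup, in general not a normal one.

\begin{corollary}\label{twisted}
Let $n,m,K,G,\Gamma$ be as in Theorem \ref{analytic} and let $\Gamma$ act linearly on $A=\Zp^r$. Let $\phi:G\to A$ and $\psi:\Gamma\to A$ be derivations such that $\phi(K)$ and $\psi(\Gamma)$ are open in $A$. Suppose that $N=\Ker(\phi)\cap K$ is of type $FP_{n-1}$ and that
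$$L=\{\gamma\in\Ker(\psi)\mid\gamma\hbox{ acts trivially on }A\}$$
is of type $FP_{m-1}$. Then for all large $j$ the group $M_j=\Ker(\psi\pi+p^j\phi)$ is of type $FP_{n+m-1}$. Moreover $M_j\cap K=N$ and $M_jK$ is open in $G$.
\end{corollary}

In the setting of \cite[Thm.~1.1]{Ko} this replaces $G'\cap K\subseteq N$ by a condition that is plainly necessary.

\begin{corollary}\label{necessary}
Let $1\to K\to G\to\Gamma\to1$ be a short exact sequence of pro-$p$ groups with $K$ and $G$ of type $FP_n$, $n\geq1$, and $\Gamma^{ab}$ infinite. Let $N$ be a normal subgroup of $K$ of type $FP_{n-1}$ with $K/N\simeq\Zp$. If $G$ has any subgroup $M$ with $M\cap K=N$ and $MK$ open, then it has such a subgroup of type $FP_n$.
\end{corollary}

Following \cite{Ko}, we call a pro-$p$ group $n$-coherent if all its subgroups of type $FP_n$ are of type $FP_{n+1}$; coherent means $1$-coherent. The next result shows that the degree $n+m-1$ is best possible.

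\begin{corollary}\label{sharp}
In Theorem \ref{main} or Corollary \ref{twisted} with $r\geq1$, suppose in addition that $G$ is of type $FP_\infty$, has cohomological dimension $n+m$ and has non-zero Euler characteristic. Then the subgroups $M$, respectively $M_j$, are not of type $FP_{n+m}$, so $G$ is not $(n+m-1)$-coherent. This situation occurs for all $n,m,r\geq1$.
\end{corollary}

When $\Gamma$ is free, $K/N$ need not even be analytic. The following extends \cite[Cor.~1.2]{Ko}, where $K/N\simeq\Zp$ and $G'\cap K\subseteq N$, at the price that $M$ need not be normal.

\begin{theorem}\label{free}
Let $G=K\rtimes\Gamma$ be a pro-$p$ group, where $\Gamma$ is free pro-$p$ with $2\leq d(\Gamma)<\infty$ and $K$ is of type $FP_n$, $n\geq1$. Let $N\subseteq K$ be a normal subgroup of $G$ of type $FP_{n-1}$ such that $K/N$ is of type $FP_{n+1}$. Then $G$ has a subgroup $M$ of type $FP_n$ with $M\cap K=N$ and $MK$ open. If $N$ is not of type $FP_n$, then $M$ can be chosen not of type $FP_{n+1}$.
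\end{theorem}

If $\Gamma$ acts trivially, our $M$ is a fibre product, and its type $FP_n$ is an instance of the known $n$-$(n+1)$-$(n+2)$ theorem; see \cite{CS} and the references there.

For analytic $K/N$ we can also dispense with the invariance of $N$. The case $n=1$, $K/N\simeq\Zp$ of the next theorem is \cite[Thm.~1.3]{Ko}.

\begin{theorem}\label{incoherent}
Let $1\to K\to G\to\Gamma\to1$ be a short exact sequence of pro-$p$ groups, where $\Gamma$ contains a non-abelian free pro-$p$ group and $K$ is of type $FP_n$, $n\geq1$. Let $N$ be a normal subgroup of $K$ that is of type $FP_{n-1}$ but not $FP_n$. Suppose that either

a) $K/N$ is $p$-adic analytic, or

b) $N$ is normal in $G$ and $K/N$ is of type $FP_{n+1}$.

Then $G$ is not $n$-coherent.
\end{theorem}

For a finitely generated free pro-$p$ group $F$, let $\Aut_0(F)$ be the group of automorphisms that act trivially on the Frattini quotient. It is an open pro-$p$ subgroup of $\Aut(F)$. Its incoherence for $d(F)=2$ was obtained in \cite[Cor.~1.5]{Ko} on the assumption that $\Out(F)$ contains a non-abelian free pro-$p$ group. We verify this assumption in Lemma \ref{out} and obtain the following.

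\begin{corollary}\label{aut}
Let $F$ be a free pro-$p$ group with $2\leq d(F)<\infty$. Then $\Aut_0(F)$ is not $n$-coherent for $1\leq n\leq 2d(F)-3$.
\end{corollary}

This is the range found by Vidussi \cite{V} for abstract free groups, and our subgroups are modelled on those of \cite{BKK} that he uses. The survey \cite{KV2} contains further results on coherence, which rest on an appendix by Boggi. They may overlap with Lemma \ref{out} and Corollary \ref{aut}, so for these two statements we claim only an elementary proof valid for every prime.

\section{Preliminaries}

\subsection{Homological finiteness properties}
We write $H_i(G)$ for $H_i(G,\Fp)$, and all modules are pro-$p$ modules. We use the following standard facts; see \cite{King,RZ}.

A pro-$p$ group $G$ is of type $FP_m$ if and only if $H_i(G)$ is finite for $i\leq m$, and if and only if $\Fp$ has a free $\Fp[[G]]$-resolution that is finitely generated in degrees $\leq m$. In that case $H_i(G,V)$ is finite for $i\leq m$ and every finite $\Fp[[G]]$-module $V$. An open subgroup of $G$ is of type $FP_m$ if and only if $G$ is. If $G$ and a normal subgroup $K$ are of type $FP_m$, then so is $G/K$. By Nakayama's lemma, an $\Fp[[G]]$-module $W$ is finitely generated if and only if $H_0(G,W)$ is finite.

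If $G$ is of type $FP_\infty$ and of finite cohomological dimension, then $\Fp$ has a finite free resolution. The alternating sum of its ranks is the Euler characteristic $\chi(G)$, and $\chi(G_1)=[G:G_1]\chi(G)$ for every open subgroup $G_1$.

\subsection{Analytic quotients}
A pro-$p$ group $Q$ is $p$-adic analytic if and only if it embeds in some $GL_r(\Zp)$. Subgroups and quotients of such a group are again analytic. The ring $\Fp[[Q]]$ is left and right Noetherian, so $Q$ is of type $FP_\infty$. Furthermore $Q$ has an open subgroup $Q_1$ such that $\Fp[[Q_1]]$ has no zero divisors. For these facts see \cite[Ch.~7--8]{DDMS}.

We need King's criterion, in the form with coefficients $\Fp$.

\begin{theorem}\cite{King}\label{king}
Let $Y$ be a normal subgroup of a pro-$p$ group $X$ with $X/Y$ $p$-adic analytic. Then $X$ is of type $FP_m$ if and only if $H_i(Y)$ is a finitely generated $\Fp[[X/Y]]$-module for all $i\leq m$.
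\end{theorem}

\section{Proofs}

We begin with the perturbation lemma. For $G\simeq\Zp^2$ it contains \cite[Prop.~3.4]{Ko} for modules of exponent $p$. Openness arguments of this kind over commutative Iwasawa algebras go back to Greenberg \cite{Gr}.

\begin{lemma}\label{perturb}
Let $K$ be a finitely generated normal subgroup of a pro-$p$ group $G$, and let $W$ be an $\Fp[[G]]$-module that is finitely generated over $\Fp[[K]]$. Then $G$ has an open normal subgroup $U$ with the following property: if $a_1,\dots,a_s$ generate $K$ and $g_i\in a_iU$, then $\sum_i(g_i-1)W$ is open in $W$. In particular, $W$ is finitely generated over $\Fp[[M]]$ for every subgroup $M$ with $K\subseteq MU$.
\end{lemma}

\begin{proof}
Let $I$ be the augmentation ideal of $\Fp[[K]]$ and put $W_q=I^qW$ for $q\geq0$. For any generators $a_1,\dots,a_s$ of $K$ we have $I=\sum_i(a_i-1)\Fp[[K]]$, hence
\begin{equation}\label{step}
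W_{q+1}=\sum_i(a_i-1)W_q.
\end{equation}
The $W_q$ are open $G$-submodules of $W$ with intersection $0$. Let $U$ consist of the elements of $G$ that act trivially on $W/W_2$ and, by conjugation, on $\Fp[[K]]/I^3$. Both quotients are finite, so $U$ is open and normal.

We claim that $(u-1)W_q\subseteq W_{q+2}$ for all $u\in U$ and $q\geq0$. For $q=0$ this holds by definition. If it holds for $q$, then for $a\in K$ and $w\in W_q$ we have
$$(u-1)(a-1)w=(uau^{-1}-a)uw+(a-1)(u-1)w\in I^3W_q+IW_{q+2}=W_{q+3}.$$
By (\ref{step}) the claim holds for $q+1$.

Now let $g_i=a_iu_i$ with $u_i\in U$, and put $V=\sum_i(g_i-1)W$, a closed subgroup of $W$. For $w\in W_q$,
$$(g_i-1)w=(a_i-1)w+a_i(u_i-1)w\equiv(a_i-1)w\pmod{W_{q+2}}.$$
By (\ref{step}) we get $W_{q+1}\subseteq V+W_{q+2}$ for all $q\geq0$. Hence $W_1\subseteq\bigcap_q(V+W_q)=V$, and $V$ is open.

If $K\subseteq MU$, the $g_i$ can be chosen in $M$. Then $H_0(M,W)$ is a quotient of the finite group $W/V$, and Nakayama's lemma applies.
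\end{proof}

{\bf Proof of Theorem \ref{analytic}}

Put $\ell=n+m-1$, $N=G_0\cap K$ and $L=\pi(G_0)\simeq G_0/N$. Conjugation by $G$ preserves $G_0$ and $N$. Therefore the Lyndon--Hochschild--Serre (LHS) spectral sequence
$$E^2_{i,j}=H_i(G_0/N,H_j(N))\Longrightarrow H_{i+j}(G_0)$$
is a spectral sequence of $\Fp[[G/G_0]]$-modules. We treat two strips of the $E^2$-page separately.

\emph{The strip $i\leq m-1$, $j\leq\ell$.} The group $K/N$ embeds in $G/G_0$, so $\Lambda=\Fp[[K/N]]$ is Noetherian. Since $K$ is of type $FP_\ell$, Theorem \ref{king} shows that $H_j(N)$ is finitely generated over $\Lambda$.

As $[K,G_0]\subseteq N$, the group $K$ centralizes $G_0/N$. Thus $G_0/N$ acts $\Lambda$-linearly on $H_j(N)$, and the action of $K$ on $E^2_{i,j}$ is induced by its action on the coefficients. Compute $E^2_{i,j}$ from a free resolution for $G_0/N\simeq L$ that is finitely generated in degrees $\leq m-1$. This exhibits $E^2_{i,j}$ as a $\Lambda$-subquotient of a finite direct sum of copies of $H_j(N)$. So
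$$W=\bigoplus_{i\leq m-1,\ j\leq\ell}E^2_{i,j}$$
is finitely generated over $\Fp[[K]]$.

Since $\ell\geq1$, the group $K$ is finitely generated. Let $U$ be given by Lemma \ref{perturb} for $W$, and let $M$ be a subgroup satisfying the three conditions of the theorem. The ring $R=\Fp[[M/G_0]]$ is Noetherian. Because $K\subseteq MU$, every $E^2_{i,j}$ in this strip is finitely generated over $R$.

\emph{The strip $i\leq\ell$, $j\leq n-1$.} The group $\Gamma$ is of type $FP_\ell$, and so is its open subgroup $\pi(M)$. The quotient $\pi(M)/L$ is an image of $M/G_0$, hence analytic. By Theorem \ref{king}, $H_i(G_0/N)\simeq H_i(L)$ is finitely generated over $\Fp[[\pi(M)/L]]$, and hence over $R$.

Now $H_j(N)$ is finite and $G$ is pro-$p$, so $H_j(N)$ has a finite filtration by $G$-submodules whose factors are the trivial module $\Fp$. The associated long exact sequences for $H_*(G_0/N,-)$ are $R$-linear. Since $R$ is Noetherian, induction on the length of the filtration shows that $E^2_{i,j}$ is finitely generated over $R$.

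If $i+j\leq\ell$, then $i\leq m-1$ or $j\leq n-1$, so $(i,j)$ lies in one of the two strips. Consequently the subquotient $E^\infty_{i,j}$ is finitely generated over $R$, and so is $H_q(G_0)$ for every $q\leq\ell$. By Theorem \ref{king}, $M$ is of type $FP_\ell$. \qed

\medskip
{\bf Proof of Corollary \ref{twisted}}

Let $\rho:G\to GL(A)$ be the action, and let $G_0$ be the kernel of the homomorphism
$$G\to(A\oplus A)\rtimes GL(A),\qquad g\mapsto\big((\phi(g),\psi\pi(g)),\rho(g)\big).$$
The target embeds in $GL_{2r+1}(\Zp)$, so $G/G_0$ is analytic. Clearly $G_0\cap K=N$. On $G_1=\pi^{-1}(L)$ the map $\phi$ is a homomorphism with kernel $G_0$, so $G_1/G_0K\simeq\phi(G_1)/\phi(K)$ is finite. Thus $\pi(G_0)$ is open in $L$ and is of type $FP_{m-1}$. Let $U$ be given by Theorem \ref{analytic}.

Since $K$ acts trivially on $A$, every derivation $\delta:G\to A$ satisfies $\delta(kg)=\delta(k)+\delta(g)$ for $k\in K$ and $g\in G$. Hence $K\Ker(\delta)=\delta^{-1}(\delta(K))$, and this subgroup is open whenever $\delta(K)$ is open. This applies to $\phi$ and to $\delta_j=\psi\pi+p^j\phi$. So $M_jK$ is open, and evidently $G_0\subseteq M_j$ and $M_j\cap K=N$. It remains to show that $K\subseteq M_jU$ for large $j$.

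Put $B=U\cap\Ker(\phi)$. Then $\Gamma_1=\pi(B)$ is open in $\Gamma$. The open set $\psi(\Gamma)$ is the orbit of $0$ under the affine action $\gamma*a=\psi(\gamma)+\gamma a$. It is a finite disjoint union of compact $\Gamma_1$-orbits, so each of these orbits is open. In particular $p^jA\subseteq\psi(\Gamma_1)$ for all large $j$.

For such $j$ and any $k\in K$, choose $b\in B$ with $\psi\pi(b)=-p^j\phi(k)$. Then
$$\delta_j(kb)=p^j\phi(k)+\psi\pi(b)+p^j\phi(b)=0.$$
Therefore $kb\in M_j$ and $k\in M_jU$. \qed

\medskip
{\bf Proof of Theorem \ref{main}}

a) As $G'N\cap K=N$, the group $K/N\simeq\Zp^r$ embeds in the finitely generated abelian group $G/G'N$. It therefore embeds in the maximal torsion-free quotient of $G/G'N$, as an open subgroup of a direct summand. Projecting to that summand gives a homomorphism $\phi:G\to\Zp^r$ with $\Ker(\phi)\cap K=N$ and $\phi(K)$ open.

Let $\psi:\Gamma\to\Zp^r$ be an epimorphism with kernel $L$, and apply Corollary \ref{twisted} with the trivial action. The homomorphism $\psi\pi+p^j\phi$ has open image, so $G/M_j\simeq\Zp^r$. We take $M=M_j$ with $j$ large.

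b) Put $\ell=n+m-1$ and $G_0=\Ker(\phi)\cap\Ker(\psi\pi)$. Then $G/G_0\simeq\Zp^2$, and $\Lambda=\Fp[[G/G_0]]$ is a power series ring in two variables, hence a unique factorization domain. By Corollary \ref{twisted} and Theorem \ref{king}, the $\Lambda$-module $W=\bigoplus_{q\leq\ell}H_q(G_0)$ is finitely generated over the Noetherian ring $\Fp[[M_j/G_0]]$ for some $j$. The module $\Lambda$ is not finitely generated over that ring, so it does not embed in $W$. Hence some non-zero $f\in\Lambda$ annihilates $W$.

Let $M\supseteq G_0$ satisfy $G/M\simeq\Zp$, and let $g$ generate $M/G_0$. Then $\Lambda/(g-1)\simeq\Fp[[G/M]]\simeq\Fp[[t]]$, and the prime ideal $(g-1)$ determines $M$. If $g-1$ does not divide $f$, then $\Lambda/(g-1,f)$ is finite. In that case $W/(g-1)W$ is finite, and $M$ is of type $FP_\ell$ by Theorem \ref{king}.

Since $f$ has finitely many prime divisors, only finitely many such $M$ fail to be of type $FP_\ell$. The groups $\Ker(\phi+\lambda\psi\pi)$ are pairwise distinct, contain $G_0$, have quotient $\Zp$ and meet $K$ in $N$. This proves b).

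c) Part b) applies with $n+m-1$ arbitrarily large, and it excludes finitely many $\lambda$ each time. As $\Zp$ is uncountable, some $\lambda$ is never excluded. \qed

\medskip
{\bf Proof of Corollary \ref{necessary}}

Let $M_0$ satisfy $M_0\cap K=N$ with $M_0K$ open. The hypotheses pass to open subgroups of $G$ containing $K$, so we may assume that $G=KM_0$. Then $N$ is normal in $G$, and $A=K/N$ is a $\Gamma$-module. The formula $\phi(kh)=kN$, for $k\in K$ and $h\in M_0$, defines a derivation $\phi:G\to A$ with $\phi(K)=A$ and $\Ker(\phi)\cap K=N$.

If the image of $\Gamma$ in $\Aut(A)=\Zp^\times$ is infinite, then it is open. In this case the derivation $\psi(\gamma)=\gamma a-a$, with $a$ a generator of $A$, has open image. Otherwise we pass to an open subgroup of $\Gamma$ that acts trivially on $A$, and let $\psi$ be a non-zero homomorphism to $A$. In both cases Corollary \ref{twisted} applies with $m=1$. \qed

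\medskip
The obstruction behind Corollary \ref{sharp} is a form of the familiar Euler characteristic argument for fibers, as used for example in \cite{KV}.

\begin{proposition}\label{euler}
Let $G$ be a pro-$p$ group of type $FP_\infty$ with finite cohomological dimension $c$ and $\chi(G)\neq0$. Let $G_0$ be a normal subgroup with $G/G_0$ $p$-adic analytic. Then no subgroup $M\supseteq G_0$ of infinite index in $G$ is of type $FP_c$.
\end{proposition}

\begin{proof}
Replacing $G$ by an open subgroup containing $G_0$, and $M$ by its intersection with that subgroup, we may assume that $\Lambda=\Fp[[G/G_0]]$ is a Noetherian domain. Let $D$ be its skew field of fractions.

The $G_0$-coinvariants of a finite free resolution of $\Fp$ form a finite complex of free $\Lambda$-modules with homology $H_*(G_0)$. Since $D$ is flat over $\Lambda$,
$$\sum_{q\leq c}(-1)^q\dim_D\big(D\otimes_\Lambda H_q(G_0)\big)=\chi(G)\neq0.$$
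So $H_q(G_0)$ contains a copy of $\Lambda$ for some $q\leq c$. If $M$ were of type $FP_c$, then $H_q(G_0)$, and with it $\Lambda$, would be finitely generated over the Noetherian ring $\Fp[[M/G_0]]$. But $H_0(M,\Lambda)=\Fp[[M\backslash G]]$ is infinite.
\end{proof}

{\bf Proof of Corollary \ref{sharp}}

The subgroups in question have infinite index and contain a normal subgroup of $G$ with analytic quotient. So Proposition \ref{euler} gives the first assertion.

Let $E$ be free pro-$p$ with $d(E)=r+1$. For every $q\geq1$ the direct power $E^q$ has a normal subgroup of type $FP_{q-1}$ with quotient $\Zp^r$. This is clear for $q=1$, and it follows inductively from Theorem \ref{main} with $K=E^q$, $\Gamma=E$ and $m=1$. The group $E^q$ is of type $FP_\infty$, has cohomological dimension $q$, and $\chi(E^q)=(-r)^q$. Thus $G=K\times\Gamma$ with $K=E^n$ and $\Gamma=E^m$ is an example. \qed

\medskip
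{\bf Proof of Theorem \ref{free}}

Put $W=H_n(N)$. In the LHS spectral sequence of $1\to N\to K\to K/N\to1$, the differentials into $E^2_{0,n}=H_0(K,W)$ come from subquotients of $H_t(K/N,H_{n-t+1}(N))$ with $2\leq t\leq n+1$. These groups are finite, and so is $E^\infty_{0,n}\subseteq H_n(K)$. Hence $H_0(K,W)$ is finite and $W$ is finitely generated over $\Fp[[K]]$. Let $U$ be given by Lemma \ref{perturb}, and let $a_1,\dots,a_s$ generate $K$.

By Schreier's formula, $\Gamma\cap U$ has an open subgroup $\Gamma_1$ with a free basis $\gamma_1,\dots,\gamma_e$, where $e>s$. Put $g_i=a_i\gamma_i$ for $i\leq s$ and $g_i=\gamma_i$ for $i>s$. The projection $G\to\Gamma$ maps $B=\langle g_1,\dots,g_e\rangle$ isomorphically onto $\Gamma_1$, with inverse $\gamma_i\mapsto g_i$. So $M=N\rtimes B$ satisfies $M\cap K=N$, and $MK$ is open.

Since $B$ is free, there are exact sequences
\begin{equation}\label{wang}
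0\to H_0(B,H_q(N))\to H_q(M)\to H_1(B,H_{q-1}(N))\to0.
\end{equation}
Moreover $H_1(B,W)$ and $H_0(B,W)$ are the kernel and the cokernel of
$$\partial:W^e\to W,\qquad(w_i)\mapsto\sum_i(g_i-1)w_i.$$
By Lemma \ref{perturb}, $V=\sum_{i\leq s}(g_i-1)W$ is open in $W$, so $H_0(B,W)$ is finite. As $H_q(N)$ is finite for $q<n$, the sequences (\ref{wang}) show that $M$ is of type $FP_n$.

Suppose that $N$ is not of type $FP_n$, so that $W$ is infinite. Then the open subgroup $\{w\in W\mid(g_e-1)w\in V\}$ is infinite. Since $e>s$, each of its elements is the last coordinate of an element of $\Ker(\partial)$. Thus $H_1(B,W)$ is infinite, and by (\ref{wang}) so is $H_{n+1}(M)$. \qed

\medskip
In \cite{Ko} a character of $K$ is made invariant by observing that a non-abelian free pro-$p$ group has no faithful linear action on the torsion-free quotient of $K^{ab}$. The action on representations of $K$ is not linear, so we need a substitute. Its proof imitates the use of the $p$-th power map in the theory of uniform groups \cite{DDMS}.

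\begin{lemma}\label{stabilizer}
Let a free pro-$p$ group $\Gamma$ with $2\leq d(\Gamma)<\infty$ act on a finitely generated pro-$p$ group $K$, and let $\rho:K\to GL_r(\Zp)$ be a homomorphism. Then $\Delta=\{\gamma\in\Gamma\mid\rho\circ\gamma=\rho\}$ contains a free pro-$p$ group on two generators.
\end{lemma}

\begin{proof}
For $i\geq2$ let $\Gamma_i=\{\gamma\in\Gamma\mid\rho\circ\gamma\equiv\rho\bmod p^i\}$. These subgroups are open and their intersection is $\Delta$. Let $\mathcal D$ be the additive group of maps $c:K\to M_r(\mathbb Z/p^2)$ that satisfy $c(ab)=c(a)\rho(b)+\rho(a)c(b)$. It is finite because $K$ is finitely generated, and $\Gamma_2$ acts on it by composition. Replacing $\Gamma$ by an open subgroup, we may assume that $\Gamma=\Gamma_2$ and that this action is trivial.

For $\gamma\in\Gamma_i$ let $c_i(\gamma)$ be the reduction of $p^{-i}(\rho\circ\gamma-\rho)$ modulo $p^2$. It lies in $\mathcal D$, since $\rho\circ\gamma$ is multiplicative and $i\geq2$. For $\gamma,\gamma'\in\Gamma_i$ we have
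$$c_i(\gamma\gamma')=c_i(\gamma)\circ\gamma'+c_i(\gamma')=c_i(\gamma)+c_i(\gamma').$$
Let $\overline c_i$ be the reduction of the homomorphism $c_i$ modulo $p$. Its kernel is $\Gamma_{i+1}$. From $c_i(\gamma^p)=p\,c_i(\gamma)$ we obtain
\begin{equation}\label{power}
\gamma^p\in\Gamma_{i+1}\quad\hbox{and}\quad\overline c_{i+1}(\gamma^p)=\overline c_i(\gamma)\qquad\hbox{for }\gamma\in\Gamma_i.
\end{equation}
So the groups $\overline c_i(\Gamma_i)$ form an ascending chain inside the reduction of $\mathcal D$ modulo $p$. The chain is constant from some index $i_0$ on.

Choose $g_1,\dots,g_s\in\Gamma_{i_0}$ whose images generate $\overline c_{i_0}(\Gamma_{i_0})$. For $i\geq i_0$ let $B_i$ be generated by the $p^{i-i_0}$-th powers of $g_1,\dots,g_s$. By (\ref{power}), $\Gamma_i=B_i\Gamma_{i+1}$. Since $B_{i+1}\subseteq B_i$, it follows that $\Gamma_i=B_i\Gamma_j$ for all $j\geq i$. By compactness, $\Gamma_i=B_i\Delta$.

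If $\Delta$ were abelian, it would be procyclic or trivial, and then $d(\Gamma_i)\leq s+1$ for all $i\geq i_0$. By Schreier's formula the indices $[\Gamma:\Gamma_i]$ would be bounded. So $\Delta$ would be open in $\Gamma$, which is impossible for an abelian subgroup. Therefore $\Delta$ contains two non-commuting elements. They generate a free pro-$p$ group, because subgroups of free pro-$p$ groups are free.
\end{proof}

{\bf Proof of Theorem \ref{incoherent}}

Choose a free pro-$p$ subgroup $\Gamma_0$ of $\Gamma$ on two generators. Being free, it lifts to $G$, so $G$ contains $K\rtimes\Gamma_0$. In case b) we apply Theorem \ref{free} to this group.

In case a) we have $N=\Ker(\rho)$ for some $\rho:K\to GL_r(\Zp)$. By Lemma \ref{stabilizer} we may shrink $\Gamma_0$ so that it normalizes $N$. As $K/N$ is of type $FP_\infty$, Theorem \ref{free} applies again. \qed

\begin{lemma}\label{out}
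Let $E$ be the free pro-$p$ group with basis $x,y$. Put $w_1=[[x,y],y]$ and $w_2=[[x,y],w_1]$, and define $\alpha_1,\alpha_2\in\Aut_0(E)$ by $\alpha_i(x)=x$ and $\alpha_i(y)=yw_i$. Then $\Phi=\langle\alpha_1,\alpha_2\rangle$ is free pro-$p$ with basis $\alpha_1,\alpha_2$, and $\Phi\cap\Inn(E)=1$.
\end{lemma}

\begin{proof}
We use the Magnus isomorphism $\Fp[[E]]=\Fp\langle\langle X,Y\rangle\rangle$, where $x=1+X$ and $y=1+Y$. The lowest terms of $w_1-1$ and $w_2-1$ are the ring commutators $u_1=[[X,Y],Y]$ and $u_2=[[X,Y],u_1]$. Let $D_i$ be the ring derivation with $D_iX=0$ and $D_iY=u_i$. It raises degrees by $2i$. For homogeneous $f$ we have
\begin{equation}\label{lowest}
(\alpha_i-1)f=D_if+\hbox{terms of degree greater than }\deg(f)+2i.
\end{equation}

Order the monomials of each degree lexicographically, with $X>Y$. The largest monomial of $u_i$ is $XYt_i$, where $t_1=Y$ and $t_2=XYY$, and it has coefficient $1$. Consider a monomial $z=X^aYv$. Replacing its first $Y$ by $XYt_i$ gives a strictly larger monomial than any other substitution that occurs in $D_iz$. So the largest monomial of $D_iz$ is $X^{a+1}Yt_iv$, and this depends on $z$ in a strictly increasing way.

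By induction, the largest monomial of $D_{i_1}\cdots D_{i_q}Y$ is $X^qYt_{i_1}\cdots t_{i_q}$. Since $t_1$ and $t_2$ begin with different letters, this monomial determines $(i_1,\dots,i_q)$. Hence the elements $D_{i_1}\cdots D_{i_q}Y$ are linearly independent.

Let $P$ be the free pro-$p$ group with basis $s_1,s_2$, acting on $E$ through $s_i\mapsto\alpha_i$. Write $\Fp[[P]]=\Fp\langle\langle S_1,S_2\rangle\rangle$ with $s_i=1+S_i$, and give $S_i$ weight $2i$. For $1\neq g\in P$, let $h(S_1,S_2)$ be the non-zero component of $g-1$ of lowest weight $c$. By (\ref{lowest}), the component of $(g-1)Y$ of degree $c+1$ is $h(D_1,D_2)Y$, which is non-zero. So $P$ acts faithfully, and $\Phi\simeq P$.

Suppose that $\alpha\in\Phi$ is inner. It fixes $x$, whose centralizer is $\langle x\rangle$, so $\alpha$ is conjugation by $x^a$ for some $a\in\Zp$. Also $\alpha$ acts trivially on the Heisenberg group $E/[E',E]$, because $w_1,w_2\in[E',E]$. Thus $[y,x]^a\in[E',E]$, which forces $a=0$.
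\end{proof}

{\bf Proof of Corollary \ref{aut}}

Let $x,y,z_1,\dots,z_k$ be a basis of $F$, where $k=d(F)-2$, and put $E=\langle x,y\rangle$. Let $H=\Inn(E)\rtimes\Phi$, with $\Phi$ as in Lemma \ref{out}, act on $F$ by fixing every $z_i$. The automorphisms of $F$ that fix $E$ pointwise and send $z_i$ to $a_i^{-1}z_ib_i$, with $a_i,b_i\in E$, form a copy of $E^{2k}$. This copy meets $H$ trivially, and $H$ normalizes it and acts on it coordinatewise.

As $n-1\leq2k$, the group $\Aut(F)$ therefore contains the pro-$p$ group
$$G=E^{n-1}\rtimes H=K\rtimes\Phi,\qquad\hbox{where }K=E^{n-1}\rtimes\Inn(E)\simeq E^n.$$
By the proof of Corollary \ref{sharp} and by Proposition \ref{euler}, $K$ has a normal subgroup $N$ with $K/N\simeq\Zp$ that is of type $FP_{n-1}$ but not $FP_n$. Theorem \ref{incoherent} gives a subgroup $M$ of $G$ of type $FP_n$ but not $FP_{n+1}$. Its open subgroup $M\cap\Aut_0(F)$ has the same properties. \qed

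\end{document}
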